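\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Curve crossing in a depleted Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear curve crossing that converts a molecular or atomic condensate of $N$ atoms into atomic pairs is solved asymptotically, including depletion and elastic collisions of any strength. The solution applies to Landau-Zener exponents $\lambda=f\ln N/2\pi$ with $f>1$, where the parametric approximation fails, and does not require integrability. The converted fraction is expressed through elementary functions, and its distribution is found on the scale $1/\ln N$ of its fluctuations. Elastic collisions can make the onset at $f=1$ discontinuous. In an atomic condensate the yield can oscillate with the sweep rate because of a second separatrix crossing.
\end{abstract}
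\maketitle

\paragraph*{Introduction.---}
The Landau-Zener (LZ) formula \cite{LZ} gives the outcome of a linear crossing of two states. In a Bose-Einstein condensate of $N$ atoms a crossing becomes a many-body process. Yurovsky, Ben-Reuven, and Julienne \cite{YBJ} treated two reactions that form atomic pairs,
\begin{gather}
A_2\to A+A,\label{r1}\\
A(0)+A(0)\to A+A,\label{r2}
\end{gather}
by replacing the condensate operator with a number. This parametric approximation yields $e^{2\pi\lambda}-1$ atoms, where $\lambda$ is the LZ exponent. It ignores depletion, and so requires $f<1$, where $f=2\pi\lambda/\ln N$.

Depletion is understood for reaction (\ref{r1}) without elastic collisions. Altland {\it et al.} \cite{AGKP} propagated the initial quantum noise along classical trajectories and found Gumbel statistics for slow sweeps. The model was later solved exactly \cite{SL,MCSS}. Its converted fraction tends to zero for $f<1$ and to $1-1/f$ for $f>1$ \cite{SCPS,MCSS}.

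That solution rests on integrability, and covers neither elastic collisions nor reaction (\ref{r2}). Nonintegrable models have been treated by a reduction to the second Painlev\'e equation \cite{IT,SSYS}, which describes the nearly adiabatic limit $f\gg1$. In particular, Sadhasivam {\it et al.} \cite{SSYS} added elastic collisions to reaction (\ref{r1}), derived the yield in that limit, and obtained the phase diagram at $f\sim1$ numerically.

The present paper solves both reactions at finite $f$ and large $N$, for arbitrary elastic collisions. The condensate stays undepleted until the parametric gain reaches about $N$. The final converted fraction equals the fraction of phase space lying below the energy of the undepleted state at that moment. This law, Eq.~(\ref{lead}), and the full distribution, Eq.~(\ref{main}), are derived from the Schr\"odinger equation with control of the errors. Two exceptional values of $f$ are excluded.

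Several of the ideas used are known. The loop-by-loop summation near a separatrix, and the resulting logarithmic jump of the action, are due to Timofeev, Cary {\it et al.}, and Neishtadt \cite{sep}. The phase between two crossings was studied in Ref.~\cite{CS}, and passage through a Hamiltonian bifurcation, with delayed capture, in Refs.~\cite{LP,Itin}. Action conservation was applied to condensates and to mean-field annealing in Refs.~\cite{IW,BS}. The estimates needed here are derived below, because the trajectories start exponentially close to a saddle and must be compared with the quantum evolution over many periods.

\paragraph*{General crossing.---}
Let $\hat\psi_0$ annihilate a molecule ($p=1$) or an atom $A(0)$ ($p=2$). Let $\hat\psi_j$, $j=1,\dots,d$, annihilate the product atoms, with $d=1$ or $2$. With $\hbar=1$ and $\beta>0$ the Hamiltonian is
\begin{equation}
\hat H=\beta t\,\hat n+U\hat n^2+g_p\Bigl(\hat\psi_0^{\dag p}\sum_j\hat\psi_j^2+\text{H.c.}\Bigr),\qquad \hat n=\sum_j\hat\psi_j^\dag\hat\psi_j .\label{H}
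\end{equation}
For $d=2$ one can write $\sum_j\hat\psi_j^2=2\hat\psi_+\hat\psi_-$, which describes pairs of distinct atoms. The number $N=\hat n+(2/p)\hat\psi_0^\dag\hat\psi_0$ is conserved. Hence any elastic energy quadratic in $\hat n$ and $\hat\psi_0^\dag\hat\psi_0$ reduces to $U\hat n^2$ and a shift of time. Define
\begin{equation}
g=g_p(pN/2)^{p/2}>0,\qquad \lambda=2g^2/\beta,\qquad u=UN/g,\qquad s=\beta t/2g .
\end{equation}
We keep $p$, $d$, and $u$ fixed and let $N\to\infty$ with $2\pi\lambda/\ln N\to f$, $0<f<\infty$. Positive constants $C$ and $c$ do not depend on $N$. From now on time is measured in units of $1/2g$, so that $\dot s=\epsilon\equiv1/2\lambda$.

The classical fields $z_j=\psi_j/\sqrt N$ and $b=\sqrt{2/pN}\,\psi_0$ obey
\begin{equation}
i\dot z_j=\frac{\partial H}{\partial z_j^*},\qquad i\dot b=\frac2p\frac{\partial H}{\partial b^*},\qquad H=sx+\frac u2x^2+\text{Re}\Bigl(b^{*p}\sum_jz_j^2\Bigr),\label{cl}
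\end{equation}
where $x=|z|^2$. They conserve $x+|b|^2$ and, for $d=2$, $\text{Im}\,z_1^*z_2$. Let $\mathcal M$ be the set on which these integrals equal $1$ and $0$. On $\mathcal M$ the vector $z$ is a complex multiple of a fixed real unit vector. After the phase of $b$ is absorbed, it is described by one number $z=(X+iP)/\sqrt2=\sqrt x\,e^{i\varphi/2}$, and
\begin{equation}
H=sx+ux^2/2+x(1-x)^{p/2}\cos\varphi .\label{red}
\end{equation}
The energy $h$ of a trajectory and its coordinate $x$ satisfy
\begin{equation}
\dot h=\epsilon x,\qquad \dot x^2=4(V_+-h)(h-V_-),\qquad V_\pm=sx+ux^2/2\pm x(1-x)^{p/2}.\label{xdot}
\end{equation}
Motion at constant $s$ will be called frozen, and a maximum of $x$ along a trajectory an apex. Let the action $I(h,s)$ be half the area of the region $H<h$ in the $(x,\varphi)$ plane, so that $0\le I\le\pi$. If the level $H=h$ is a single orbit, its period is $T=\partial_hI$, and $\Theta\equiv\oint x\,dt=-\partial_sI$.

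For $|s|<1$ the origin is a saddle with exponent $\kappa=\sqrt{1-s^2}$. Indeed, $H=\kappa qr+O(|z|^4)$ in the canonical variables
\begin{equation}
q=\frac{aX-P/a}{\sqrt2},\qquad r=\frac{aX+P/a}{\sqrt2},\qquad a=\Bigl(\frac{1+s}{1-s}\Bigr)^{1/4},
\end{equation}
where $q$ grows and $r$ decays. The accumulated gain exponent is $2\int\kappa\,dt=2\pi\lambda G(s)$, with
\begin{equation}
G(s)=1-(\arccos s-s\kappa)/\pi .\label{G}
\end{equation}
We set $G=1$ for $s>1$.

The level $H=0$ consists of the saddle and one loop, on which $x$ runs up to the first zero $x_m$ of $(1-x)^p-(s+ux/2)^2$. This zero is simple unless $p=2$ and $s=-u/2$. Put $A(s)=I(0,s)/\pi$. Then
\begin{equation}
-\pi A'(s)=\Theta_0(s)=\int_0^{x_m}\frac{dx}{\sqrt{(1-x)^p-(s+ux/2)^2}} .
\end{equation}
Since $A(1)=0$ for $u\ge-p$ and $A(-1)=1$ for $u\le p$, integration gives
\begin{align}
p=1:&\quad \Theta_0=\frac2u\arg(1+us+iu\kappa),& \pi A&=\arccos s+\frac\kappa u-\frac{1+2us+u^2}{2u}\,\Theta_0,\label{A1}\\
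p=2:&\quad \Theta_0=\frac1\omega\,\text{artanh}\frac{2\omega\kappa}{2+us},& \pi A&=\arccos s-\Bigl(s+\frac u2\Bigr)\Theta_0 .\label{A2}
\end{align}
Here $\omega=\sqrt{1-u^2/4}$ and $|\arg|<\pi$. For $|u|>2$ the function $\Theta_0$ in Eq.~(\ref{A2}) becomes $|\omega|^{-1}\arg(2+us+2i|\omega|\kappa)$. The cases $u=0$ and $\omega=0$ are understood as limits.

\paragraph*{Parametric stage.---}
At $s=s_0$ let the product atoms be in a fixed state $\chi$ and all other atoms in the condensate. We assume $s_0\to-\infty$ and $|s_0|\le\lambda^2$. Errors $o(1)$ in norm will not matter, so $\chi$ may be taken to have finitely many Fock components.

This setting includes a sweep that starts from the vacuum at $t=-\infty$. Second-order perturbation theory in $1/s$ gives a vector with $n\le4$ that solves the Schr\"odinger equation, apart from a phase, with a residual $O(s^{-2})$ uniform in $N$. The state at $s=-\lambda^2$ is therefore the vacuum, up to a phase and an error $O(1/\lambda)$.

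Fix a time $t_1$ at which $-1<s_1<1$ and $\gamma\equiv fG(s_1)\le1/4$. Consider the parametric Hamiltonian $\hat H_2=s\hat n+\frac12\sum_j(\hat\psi_j^2+\text{H.c.})$. Its Heisenberg equations are the linearized classical ones, and $Y=X/\sqrt{1-s}$ obeys
\begin{equation}
\frac{d^2Y}{ds^2}=\Bigl[\frac{1-s^2}{\epsilon^2}+\frac3{4(1-s)^2}\Bigr]Y .
\end{equation}
The connection theorem for a simple turning point \cite{Olver} continues the solution $(s^2-1)^{-1/4}\cos\theta(s)$, where
\begin{equation}
\theta(s)=2\lambda\int_s^{-1}\sqrt{s'^2-1}\,ds'+\frac\pi4 ,\label{theta}
\end{equation}
into $\kappa^{-1/2}e^{\pi\lambda G}$ at $s>-1$. It continues the corresponding sine into the decaying solution. Away from $s=-1$ the errors in the solutions and their derivatives are $O(\epsilon)$ relative to the amplitudes, uniformly as $s\to-\infty$. Thus
\begin{equation}
\hat q_j(t_1)=\sqrt{2/N}\,e^{\pi\lambda G(s_1)}[\hat Q_j+o(1)],\qquad \hat Q_j=\frac{\hat\psi_je^{i\theta(s_0)}+\hat\psi_j^\dag e^{-i\theta(s_0)}}{\sqrt2},\label{Q}
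\end{equation}
where $o(1)$ is a linear form in the initial fields with small coefficients. The linear propagator is unimodular. It stretches the $(q,r)$ plane along an axis with $r/q=o(1)$ and contracts it in the perpendicular direction. Its norm up to $t_1$ is at most $N^{\gamma/2+o(1)}$.

Label the states of fixed $N$ by the product atoms alone. Then $\|(\hat H/2g-\hat H_2)\chi'\|\le CN^{-1}\|(\hat n+1)^2\chi'\|$ for any vector $\chi'$. By Duhamel's formula the parametric state $\chi(t_1)$ has an error of at most $\lambda^3N^{2\gamma-1+o(1)}\to0$.

We describe the state by its Husimi function, which is a probability density in $(z,b)$. The $n$-atom component of the coherent-state amplitude contains the radial factor $|\alpha_0|^me^{-|\alpha_0|^2/2}/\sqrt{m!}$, where $\alpha_0=\sqrt{pN/2}\,b$ and $m=p(N-n)/2$. Replacing $m$ by $pN/2$ in this factor changes the amplitude in norm by $O(\|\hat n\chi(t_1)\|/\sqrt N)\to0$. The density then factorizes. One factor gives $|b|=1+O(N^{-1/2})$. The other is the Husimi function of $\chi(t_1)$ in the variable $ze^{-ip\arg b/2}$, which adds Gaussian noise of variance $O(1/N)$ to each quadrature.

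Consequently, with probability tending to one, the point $(z,b)$ at $t_1$ lies within $N^{-1/2}\ln N$ of a point of $\mathcal M$ with
\begin{equation}
|r|\le|q|,\qquad q^2=(2\xi/N)\,e^{2\pi\lambda G(s_1)} .\label{init}
\end{equation}
Asymptotically, $\xi$ is distributed as $\sum_j\hat Q_j^2$ in the state $\chi$.

\paragraph*{Depletion stage.---}
Let $f>1$ and define $s_f$ by $G(s_f)=1/f$. For $p=2$ assume $s_f\ne-u/2$. We first follow the classical trajectories that start from Eq.~(\ref{init}). All estimates are uniform for $\xi$ in compact subsets of $(0,\infty)$.

Near the saddle, $\dot q=\kappa q+O(\epsilon)r+O(|z|^3)$ and $\dot r=-\kappa r+O(\epsilon)q+O(|z|^3)$. The cone $|r|\le|q|$ is therefore invariant, and
\begin{equation}
r/q=O(e^{-c(t-t_1)}+\epsilon+q^2),\qquad q^2=(2\xi/N)\,e^{2\pi\lambda G(s)}[1+O(\epsilon+q^2)] .\label{grow}
\end{equation}
Introduce a scale $\sigma$, and let $\bar s$ be the root near $s_f$ of the second equation in
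\begin{equation}
\sigma(s)=\frac{\Theta_0(s)}{4\pi\lambda\kappa(s)},\qquad 2e^{2\pi\lambda G(\bar s)}=N\sigma(\bar s).\label{sbar}
\end{equation}
Let $s_*$ be the moment at which $q^2=\sigma(s)$. Equation (\ref{grow}) gives $h(s_*)=O(\epsilon^2)$ and $s_*=\bar s-\ln\xi/(4\lambda\kappa)+o(\epsilon)$. Hence
\begin{equation}
I_*\equiv\pi A(s_*)=\pi[A(\bar s)+\sigma(\bar s)\ln\xi]+o(\epsilon).\label{Istar}
\end{equation}
We now show that the trajectory leaves the separatrix with the action $I_*+o(\epsilon)$.

Take $|h|\le\delta$ with a small fixed $\delta$. In Morse coordinates at the saddle the area takes the standard form $I=I_1h\ln|h|+I_2$, where $I_1$ and $I_2$ are analytic in $(h,s)$ and $I_1(0,s)=-1/\kappa$. With $L=\ln(1/|h|)$ this gives
\begin{equation}
T=L/\kappa+T_0(h,s),\qquad \partial_hT_0=O(L),\qquad \partial_h\Theta=O(L),\qquad \partial_s\Theta=O(1),\label{T}
\end{equation}
where $T_0$ is continuous.

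Consider a half loop that starts at $t=0$ from a point $z_0$ of the cone $|r|\le|q|$, with $|z_0|\ge\epsilon$. Compare it with the frozen trajectory $z_F$ from the same point. In a small fixed neighborhood of the saddle, $|z_F|$ is of order $|z_0|e^{\kappa t}$. In the $(q,r)$ norm the difference $\Delta=z-z_F$ satisfies
\[
d|\Delta|/dt\le(\kappa+C|z_F|^2)|\Delta|+C\epsilon t|z_F| .
\]
Thus $|\Delta|\le C\epsilon t^2|z_F|$. The rest of the way to the apex takes a bounded time, and $\ddot x\ne0$ at the apex. The time to the apex and the integral $\int x\,dt$ therefore differ from their frozen values by $O(\epsilon\ln^2|z_0|)$. The same holds backward in time from the cone $|q|\le|r|$.

As $z_0\to0$ the frozen integral tends to $\Theta_0/2$. The frozen time is $\frac12T(\kappa q^2,s)+o(1)$, where $q$ refers to $z_0$. To see this, note that $d\ln|q|/dt=\kappa+O(q^2)$ throughout the cone, so the time depends on the initial $r$ only through $o(1)$. For $r=q$ it is half a period at the energy $\kappa q^2+O(q^4)$.

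At $s_*$ we have $\kappa q^2=\epsilon\Theta_0/2\pi$. The first apex thus has
\[
h=\epsilon\Theta_0/2+O(\epsilon^2\ln^2\epsilon),\qquad s=s_*+\tfrac12\epsilon T(\epsilon\Theta_0/2\pi,s_*)+o(\epsilon).
\]
By Eq.~(\ref{T}) its action is
\begin{equation}
I=I_*+\frac{\epsilon\Theta_0}{2\kappa}(1-\ln\pi)+o(\epsilon).\label{first}
\end{equation}

After an apex the trajectory enters the cone $|q|\le|r|$, and $|r|$ decays until $x$ has a minimum at $|q|=|r|$. If $|z|$ fell to $\epsilon$ before this, the backward estimate would give the apex the energy $-\epsilon\Theta_0/2+o(\epsilon)$. Apart from that case the minimum is reached, at some $(h,s)$ with $|h|$ of order $|z|^2$. The two adjacent apexes lie at
\begin{equation}
h_\pm=h\pm\epsilon\Theta/2+O(\epsilon^2L^2),\qquad s_\pm=s\pm\epsilon T/2+O(\epsilon^2L^2).\label{loop}
\end{equation}
Let $m=h/\epsilon\Theta$ and suppose $|m|\ge c$. Using $\partial_sI=-\Theta$ and Eq.~(\ref{T}), we obtain
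\begin{align}
I(h_+,s_+)-I(h_-,s_-)&=\int_{h-\epsilon\Theta/2}^{h+\epsilon\Theta/2}[T(h',s)-T(h,s)]\,dh'+O(\epsilon^2L^3)\nonumber\\
&=-\frac{\epsilon\Theta}\kappa D(m)+O(\epsilon^2L^3),\label{step}
\end{align}
where $D(m)=\int_{-1/2}^{1/2}\ln|1+y/m|\,dy=O(m^{-2})$.

Each loop raises $h$ by at least $c\epsilon$. The remainders for $|h|\le\delta$ therefore add up to $O(\epsilon\delta|\ln\delta|^3)$, and these loops occupy an interval $O(\delta|\ln\delta|)$ of $s$. At the $j$th minimum $m\ge cj$, and $m\to j$ as $\epsilon\to0$, so the main terms can be summed by dominated convergence. Stirling's formula and the product formula for the sine give
\begin{equation}
\sum_{j=1}^\infty D(j)=\frac{1-\ln\pi}2,\qquad \sum_{j=-\infty}^\infty D(j+\eta)=-\ln|2\sin\pi\eta| .\label{sums}
\end{equation}
The first sum cancels the correction in Eq.~(\ref{first}). The action at $h\approx\delta$ is thus $I_*+o(\epsilon)+O(\epsilon\delta|\ln\delta|^3)$.

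\paragraph*{Adiabatic stage.---}
For $s>s_*$ define $\bar h(s)$ by $I(\bar h,s)=I_*$. This level remains a single regular orbit as long as it contains no critical point of $H$. The origin has $I=I(0,s)<I_*$. The other critical points are the stationary points of $V_\pm$ and, for $p=2$, the point $x=1$.

For $p=2$ the equations of motion are invariant under the reflection
\begin{equation}
x\to1-x,\qquad s\to-u-s,\qquad h\to h-s-u/2,\label{mirror}
\end{equation}
combined with reversal of time. The reflection preserves $I$, so the point $x=1$ has the action $I(0,-u-s)$. The orbit meets it only at $s=-u-s_*$. This happens after $s_*$ precisely when $s_*<-u/2$.

The derivative $V_+'$ is concave and positive at $x=0$. A stationary point of $V_+$ is therefore the absolute maximum of $H$. The derivative $V_-'$ is convex, with $V_-'(0)=s-1$ and $V_-''(0)=u+p$. A stationary point of $V_-$ is thus an absolute minimum of $H$, unless $v\equiv-u>p$ and $s>1$. In that case $V_-$ has a maximum $x_c$, which emerges from the origin at $s=1$ and increases with $s$. For $p=1$ it also has a minimum of lower energy. It remains to show that the action $I_c$ at $x_c$ stays below $I_*$.

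On the level of $x_c$, Eq.~(\ref{xdot}) reads $\dot x^2\propto(x-x_c)^2(x-x_1)(x_2-x)$. Hence $dI_c/ds=\oint(x_c-x)\,dt$, taken over both lobes, has the sign of $2x_c-x_1-x_2$. The sum of the roots shows that this is the sign of $2s-v$ for $p=2$. For $p=1$ it is the sign of $1-v(3y^2-1)/2y$, where $y=\sqrt{1-x_c}$. In both cases the sign can change only from negative to positive, so $I_c$ is largest at an end of its interval of existence.

At $s=1$ we have $I_c=\pi A(1)$. For $p=2$ the other end gives the same value, by Eq.~(\ref{mirror}). For $p=1$ the interval ends when $V_-''(x_c)=0$, that is, at $v=(1+3y^2)/4y^3$. Writing $\sqrt{1-x}\,e^{i\varphi}=-y+\rho e^{i\vartheta}$, the level curve there is
\[
v\rho=(2vy-1)\cos\vartheta+\sqrt{(2vy-1)^2-\sin^2\vartheta}.
\]
It encloses the area $\pi-I_c=\pi[3(2vy-1)^2-1]/2v^2$. Equation (\ref{A1}) gives $A(1)=(1-1/v)^2$, so that
\[
A(1)-I_c/\pi=(1-y)^2(3+2y+7y^2)/8v^2y^4\ge0 .
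\]
Thus $I_c\le\pi A(1)<I_*$, and the only possible further crossing is the one at $x=1$.

On regular orbits, up to any fixed $s=S$, the map $R_\epsilon$ of $(s,h)$ from one apex to the next is smooth. It has the expansion $R_\epsilon=\text{id}+\epsilon(T,\Theta)+O(\epsilon^2)$. The symmetry $\varphi\to-\varphi$, $t\to-t$ gives $R_{-\epsilon}=R_\epsilon^{-1}$, which fixes the second-order term. As a result, $R_\epsilon$ agrees up to $O(\epsilon^3)$ with the flow of the vector field $(T,\Theta)$ over a time $\epsilon$.

That flow conserves $I$, so $O(1/\epsilon)$ loops change $I$ by $O(\epsilon^2)$. Between an apex and the next minimum of $x$ the change is $\epsilon\int(Tx-\Theta)\,dt=O(\epsilon^2)$ as well. Letting $\delta\to0$ after $\epsilon\to0$, we conclude that $I=I_*+o(\epsilon)$ at the turning points, up to $S$ or up to the second crossing.

For $s\ge S$ with $S$ large, regard $I$ as a function of the phase point and of $1/s$. It is smooth down to $1/s=0$ when $x$ stays away from $0$ and $1$, and $I=\pi x+O(1/s)$. Its derivative $\partial_sI=O(s^{-2})$ at a fixed phase point has zero mean on frozen orbits, whose period is $O(1/s)$. Let $J_1=-\int\partial_sI\,dt$, integrated along the frozen orbit from $\varphi=0$. This is $s^{-3}$ times a smooth function, and
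\begin{equation}
\frac d{dt}(I+\epsilon J_1)=\epsilon^2\partial_sJ_1=O(\epsilon^2s^{-4}).\label{tail}
\end{equation}
The action therefore changes by only $O(\epsilon/S^3)$ after $S$.

\paragraph*{Second crossing.---}
Let $p=2$ and $s_f<-u/2$, which implies $u<2$. The jump at $x=1$ depends on a phase, which we find by counting loops with
\begin{equation}
\Lambda(s)=\frac1\epsilon\int_{s_*}^s\frac{ds'}{T(\bar h,s')}=\frac1\epsilon\int_0^{\bar h(s)}\frac{d\bar h}\Theta .
\end{equation}
Its value at the second crossing is $2\lambda\,\Xi(A(s_*))$, where
\begin{equation}
\Xi(A(s))=\int_s^{-u-s}\frac{ds'}T ,\label{Xi}
\end{equation}
and $T$ is taken on the orbit with $I=\pi A(s)$.

At apexes with $c\epsilon\le h\le\delta$, Eq.~(\ref{step}) gives $I-I_*=O(\epsilon)$, and hence $\bar h-h=O(\epsilon/L)$. By Eqs.~(\ref{T}) and (\ref{loop}), the quantity $\Lambda-(\bar h-h)/\epsilon\Theta$ increases by $1+O(\epsilon L^2)$ per loop. These errors add up to $O(\delta\ln^2\delta)$. The quantity equals $h/\epsilon\Theta_0+o(1)$ when $h=O(\epsilon)$, and $\Lambda+O(1/|\ln\delta|)$ when $h\approx\delta$. On regular orbits each loop adds $1$ to $\Lambda$, with a total error $o(1)$. Therefore, modulo $1$ and up to $o(1)$, the value of $\Lambda$ at regular apexes equals the value of $h/\epsilon\Theta_0$ at apexes with positive $h$ of order $\epsilon$.

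The first apex gave $h/\epsilon\Theta_0=1/2$. Thus $\Lambda$ is a half-integer at maxima of $x$ and an integer at minima, up to $o(1)$.

Now apply the same relation to the trajectory reflected by Eq.~(\ref{mirror}), following its loops in reverse order from $h\approx\delta$. Its apexes are the minima of $x$, and its loop counter is $2\lambda\Xi-\Lambda$. Near its separatrix the numbers $m$ thus approach the values $j+2\lambda\Xi-1/2$ with integer $j$. If $|\cos2\pi\lambda\Xi|\ge c$, none of them is close to zero, and Eq.~(\ref{step}) applies to every loop. In the original time the sum runs from positive to negative $m$. By Eq.~(\ref{sums}) the action after the crossing is
\begin{equation}
I=I_*-\pi\sigma\ln[4\cos^22\pi\lambda\Xi(A(s_*))]+o(\epsilon),\label{second}
\end{equation}
and the estimates of the adiabatic stage resume.

We must still show that the cosine is rarely small. The derivative $\Xi'=-\pi\int T^{-3}\partial_hT\,ds$ exists and is continuous. Indeed, $1/T$ vanishes at the ends of the interval, where the integral converges like $\int dh/(h\ln^2h)$. To find its sign, write the roots of the parabola $V_+=h$ as $x_0\pm\rho$. Then
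\[
T=\int_0^\pi\frac{(1-u/2)^{-1/2}\,d\vartheta}{\sqrt{2x(1-x)-(1-u/2)\rho^2\sin^2\vartheta}},\qquad x=x_0+\rho\cos\vartheta .
\]
The radicand is strictly concave in $\rho$, so $T$ is an even function of $\rho$ with a positive second derivative. Since $\rho$ decreases with $h$, we have $\partial_hT<0$ and $\Xi'>0$. Equation (\ref{Istar}) now gives
\begin{equation}
2\pi\lambda\Xi(A(s_*))=2\pi\lambda\Xi(A(\bar s))+\nu\ln\xi+o(1),\qquad \nu=\frac{\Theta_0\,\Xi'(A)}{2\kappa}\bigg|_{s_f}>0 .\label{nu}
\end{equation}
The distribution of $\xi$ is continuous. The excluded values of $\xi$ therefore have arbitrarily small probability when $c$ is small.

\paragraph*{Quantum corrections.---}
In a coherent-state matrix element $\langle\alpha|\hat H\hat\rho|\alpha\rangle$, normally ordered annihilation operators act as $\alpha+\partial/\partial\alpha^*$. Equation (\ref{H}) is at most quadratic in them. The Husimi function thus obeys an exact second-order equation. For a test function $F(z,b,t)$ supported in a fixed ball, it gives
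\begin{equation}
\frac d{dt}\langle F\rangle=\langle\dot F\rangle+O(N^{-1}\|F\|_{C^2}),
\end{equation}
where $\dot F$ is the derivative along the flow $\Phi_{t't}$ of Eq.~(\ref{cl}). The term $s\hat n$ generates a rigid rotation and does not contribute to the error.

Let $B$ be a bounded set and $0\le t'-t\le1$. Denote by $B^\ell$ the neighborhood of $B$ of radius $\ell$. Choose $F$ at $t'$ between the indicators of $\Phi_{t't}B$ and $(\Phi_{t't}B)^\ell$, with $\|F\|_{C^2}\le C\ell^{-2}$, and transport it back along the flow. The Husimi probabilities then satisfy, uniformly in $s$,
\begin{equation}
\mathsf P_{t'}[(\Phi_{t't}B)^\ell]\ge\mathsf P_t[B]-C/N\ell^2 .\label{noise}
\end{equation}
Take $\ell=\lambda^2/\sqrt N$ and iterate from $t_1$ to $s=\lambda^2$. There are $O(\lambda^3)$ steps, so the total loss of probability is $O(1/\lambda)$. It is therefore enough to study classical trajectories that receive arbitrary kicks of size $\ell$ at unit intervals.

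Put $w(t)=\min\{1,N^{-1/2}e^{\pi\lambda G(s)}\}$. Along the unkicked trajectories studied above, and for $s\le S$, the Jacobian of the full flow obeys
\begin{equation}
\|D\Phi_{t't}\|\le N^{o(1)}w(t')/w(t),\qquad t_1\le t\le t' .\label{jac}
\end{equation}
Before $s_*$ this holds because the growth rate in the variables $(q_j,r_j,b)$ is at most $\kappa+O(\epsilon+|z|)$, and $\int|z|\,dt$ is bounded.

After $s_*$ we have $w=N^{o(1)}$, so we need a growth of at most $e^{o(\lambda)}$. The growth rate is always bounded, and the loops within $\delta$ of a separatrix take a time $O(\lambda\delta|\ln\delta|)$. Elsewhere the frozen motion lies on regular tori of $H$ and the integrals of Eq.~(\ref{cl}). In action-angle variables \cite{Arnold} its Jacobian over a time $\tau$ is at most $C(1+\tau)$. For fixed $\tau$ and small $\epsilon$ the true flow obeys twice this bound. Its mean growth rate is then at most $\tau^{-1}\ln[2C(1+\tau)]$. Letting $\tau\to\infty$ and then $\delta\to0$ proves Eq.~(\ref{jac}).

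Let $\Delta_k$ be the distance between the kicked and the unkicked trajectory after $k$ steps, so that $\Delta_0\le\ell$. Linearizing each step and using Eq.~(\ref{jac}), we find
\begin{equation}
\frac{\Delta_k}{w_k}\le N^{o(1)}\sum_{i<k}\frac{\ell+\Delta_i^2}{w_i}.\label{shadow}
\end{equation}
There are $O(\lambda)$ terms up to $S$, and $\ell/w_0=N^{-\gamma/2+o(1)}$. Since $w\le1$, induction gives $\Delta_k/w_k\le N^{-\gamma/2+o(1)}$.

After $S$, each kick changes the integrals of Eq.~(\ref{cl}) by $O(\ell)$. As $\mathcal M$ is a regular level set of these integrals, the trajectory stays within $N^{-c}$ of it. Projection onto $\mathcal M$ gives a trajectory with kicks $O(N^{-c})$. Their total effect on the invariant in Eq.~(\ref{tail}) is $O(\lambda^3N^{-c})$. At $s=\lambda^2$ the value of $\pi x$ thus equals the action found above, up to $o(\epsilon)+O(\epsilon/S^3)$.

For a given $n$ the Husimi variable $Nx$ has a gamma distribution of shape $n+d$. Hence $x-n/N=O(N^{-1/2})$ in probability. Finally, write $\hat H/2gN=s\hat n/N+\hat W$, where $\|\hat W\|\le C$. The Heisenberg derivative of $\hat n/N+\hat W/s$ is $-\epsilon\hat W/s^2$, so
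\begin{equation}
\|\hat n(\infty)-\hat n(t)\|/N\le2\|\hat W\|/s .\label{last}
\end{equation}
At $s=\lambda^2$ this changes the characteristic function of $\lambda n/N$ by $O(1/\lambda)$.

For $f<1$ we use $z=0$, $|b|=1$ as the unkicked trajectory. Equation (\ref{jac}) still holds, because the growth is bounded for $1+\delta<s<S$ and is $e^{O(\lambda\delta)}$ for $|s-1|<\delta$. Now $\Delta_0/w_0\le N^{o(1)}$ with probability tending to one, and $w\le N^{(f-1)/2+o(1)}$. The same induction gives $\Delta_k\le N^{o(1)}w_k\to0$. Equation (\ref{last}) with $S\to\infty$ then shows that $n/N\to0$ in probability.

\paragraph*{Spontaneous process.---}
We can now state the result for the final number $n$ of product atoms. Let $f>1$, and for $p=2$ let $s_f\neq-u/2$. With $\sigma$ and $\bar s$ given by Eq.~(\ref{sbar}),
\begin{equation}
\boxed{\ \frac nN\simeq A(\bar s)+\sigma(\bar s)\ln\frac\xi{\mathcal F}\ }\label{main}
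\end{equation}
where
\begin{equation}
\mathcal F=\begin{cases}4\cos^2[2\pi\lambda\Xi(A(\bar s))+\nu\ln\xi],&p=2\text{ and }s_f<-u/2,\\ 1,&\text{otherwise}.\end{cases}\label{F}
\end{equation}
The sign $\simeq$ means that the distribution functions of the two sides differ by $o(1)$, uniformly in their argument. For an initial vacuum, $\xi$ has the density $\xi^{d/2-1}e^{-\xi}/\Gamma(d/2)$.

To complete the derivation, pass to any subsequence on which $\theta(s_0)$ and $2\pi\lambda\Xi(A(\bar s))$ converge modulo $2\pi$. Given an open set $O$, let $B$ in Eq.~(\ref{noise}) correspond to a compact set of values of $\xi$ with $\ln(\xi/\mathcal F)\in O$. Use Eqs.~(\ref{Istar}), (\ref{second}), and (\ref{nu}), and let $S\to\infty$. The lower limit of the probability that $[x-A(\bar s)]/\sigma\in O$ is then at least the probability that $\ln(\xi/\mathcal F)\in O$. This is convergence in distribution, and Eq.~(\ref{last}) carries it to $t=\infty$. The limit has no atoms, so the distribution functions converge uniformly.

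The leading term of Eq.~(\ref{main}) is
\begin{equation}
n/N\to A(s_f),\qquad G(s_f)=1/f .\label{lead}
\end{equation}
Together with Eqs.~(\ref{G}), (\ref{A1}), and (\ref{A2}), it gives the converted fraction in the $(f,u)$ plane for both reactions.

The integrable case $p=1$, $d=2$, $u=0$ provides an independent check. There $A=1-G$ and $\sigma=1/2\pi\lambda$, so
\begin{equation}
\frac nN\simeq1-\frac1{2\pi\lambda}\ln\frac N{4\pi\lambda\xi},\label{check}
\end{equation}
with exponentially distributed $\xi$. In the exact solution \cite{MCSS} the probability of at least $m$ pairs is $\prod_{j=M-m+1}^M(1-e^{-2\pi\lambda j/M})$, where $M=N/2$. This approaches $\exp[-(M/2\pi\lambda)e^{-2\pi\lambda(1-m/M)}]$. It agrees with Eq.~(\ref{check}), including the constant under the logarithm.

Elastic collisions change the character of the threshold. As $f\to1^+$, Eq.~(\ref{lead}) gives $n/N\approx(f-1)/(p+u)$ for $u>-p$. For $u<-p$ the converted fraction instead jumps from zero to
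\begin{equation}
K_1=(1-1/|u|)^2\quad(p=1),\qquad K_2=\sqrt{\frac{|u|-2}{|u|+2}}\quad(p=2).
\end{equation}
As $f\to\infty$, the unconverted fraction decreases as $1/[(p-u)f]$ for $u<p$, and tends to $K_p$ for $u>p$. For $p=1$ these two limits reproduce the rescaled coupling and the residual fraction $(u-1)^2$ near $u=1$ found in Ref.~\cite{SSYS}.

A single-mode ferromagnetic spin-1 condensate swept from the polar to the twin-Fock phase \cite{spin} is described by Eq.~(\ref{H}), up to an overall sign, with $p=d=2$ and $u=-2$. Setting $s_f=-\cos\vartheta$, we obtain
\begin{equation}
\frac nN\to1-\frac{\vartheta-\sin\vartheta}\pi,\qquad \frac1f=\frac{\vartheta-\sin\vartheta\cos\vartheta}\pi .
\end{equation}
The onset is then proportional to $(f-1)^{1/3}$. The second crossing occurs for every $f>1$, so the distribution oscillates with the sweep rate through the factor (\ref{F}).

\paragraph*{Stimulated process.---}
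The state $\chi$ entered only through Eq.~(\ref{Q}). Equations (\ref{main}) and (\ref{F}) therefore hold for any fixed initial occupation, with $\xi$ distributed as $\sum_j\hat Q_j^2$. For $p=1$ the even and odd parts of $\chi$ belong to neighboring values of $N$. They are treated separately, since they interfere neither in $n$ nor in $\xi$.

For a coherent state $|\alpha\rangle$ of one mode, $\xi=Q^2$, where $Q$ is Gaussian with variance $1/2$ and mean
\begin{equation}
\langle Q\rangle=\sqrt2\,|\alpha|\cos[\theta(s_0)+\arg\alpha].
\end{equation}
Here $\theta$ is given by Eq.~(\ref{theta}), and $\arg\alpha$ is measured relative to the condensate. In the parametric regime the relative phase changes the yield by an exponentially large factor \cite{YBJ}. Under depletion the leading fraction (\ref{lead}) does not depend on the seed at all. The phase survives in the term $\sigma\ln(Q^2/\mathcal F)$, which is of order $1/\ln N$.

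\paragraph*{Conclusions.---}
Equation (\ref{main}) extends the many-body curve-crossing formula into the regime of macroscopic depletion, for both pair-forming reactions and arbitrary elastic collisions. It contains the large-$N$ limit of the integrable model as a special case. Beyond that case it gives the yield at finite $f$, a discontinuous threshold for $u<-p$, and oscillations caused by a second crossing in an atomic condensate.

The result is asymptotic and concerns the few-mode Hamiltonian (\ref{H}). Its expansion parameter is $1/\ln N$, so corrections may be appreciable at experimental atom numbers. The threshold $f=1$ is not covered. Neither is the value $f=1/G(-u/2)$ for $p=2$ and $|u|<2$, at which the two crossings merge.

\begin{thebibliography}{99}
\bibitem{LZ} L. D. Landau, Phys. Z. Sowjetunion {\bf 2}, 46 (1932); C. Zener, Proc. R. Soc. London A {\bf 137}, 696 (1932).
\bibitem{YBJ} V. A. Yurovsky, A. Ben-Reuven, and P. S. Julienne, Phys. Rev. A {\bf 65}, 043607 (2002).
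\bibitem{AGKP} A. Altland, V. Gurarie, T. Kriecherbauer, and A. Polkovnikov, Phys. Rev. A {\bf 79}, 042703 (2009).
\bibitem{SL} N. A. Sinitsyn and F. Li, Phys. Rev. A {\bf 93}, 063859 (2016); C. Sun and N. A. Sinitsyn, Phys. Rev. A {\bf 94}, 033808 (2016).
\bibitem{MCSS} R. K. Malla, V. Y. Chernyak, C. Sun, and N. A. Sinitsyn, Phys. Rev. Lett. {\bf 129}, 033201 (2022); arXiv:2112.12302.
\bibitem{SCPS} C. Sun, V. Y. Chernyak, A. Piryatinski, and N. A. Sinitsyn, Phys. Rev. Lett. {\bf 123}, 123605 (2019).
\bibitem{IT} A. P. Itin and P. T\"orm\"a, arXiv:0901.4778.
\bibitem{SSYS} V. G. Sadhasivam, F. Suzuki, B. Yan, and N. A. Sinitsyn, arXiv:2403.09291. Their ratio $r/g$ is $-u$ here.
\bibitem{sep} A. V. Timofeev, Sov. Phys. JETP {\bf 48}, 656 (1978); J. R. Cary, D. F. Escande, and J. L. Tennyson, Phys. Rev. A {\bf 34}, 4256 (1986); A. I. Neishtadt, Sov. J. Plasma Phys. {\bf 12}, 568 (1986).
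\bibitem{CS} J. R. Cary and R. T. Skodje, Physica D {\bf 36}, 287 (1989).
\bibitem{LP} N. R. Lebovitz and A. I. Pesci, SIAM J. Appl. Math. {\bf 55}, 1117 (1995).
\bibitem{Itin} A. Itin, arXiv:2612.02138.
\bibitem{IW} A. P. Itin and S. Watanabe, arXiv:cond-mat/0610767.
\bibitem{BS} V. Bapst and G. Semerjian, arXiv:1203.6003.
\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~11.
\bibitem{Arnold} V. I. Arnold, {\it Mathematical Methods of Classical Mechanics} (Springer, New York, 1989), Secs.~49 and 50.
\bibitem{spin} Z. Zhang and L.-M. Duan, Phys. Rev. Lett. {\bf 111}, 180401 (2013); X.-Y. Luo {\it et al.}, Science {\bf 355}, 620 (2017).
\end{thebibliography}
\end{document}
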